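\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness for parabolic equations in moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular in time a moving Lipschitz boundary must be for uniqueness to hold in Lions' weak formulation of the Cauchy--Dirichlet problem. For $1<p<\infty$ and any modulus of continuity $\omega$, the following are equivalent:
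\begin{enumerate}
\item $\int_0^1 dr/\omega(r^p)=\infty$;
\item the energy inequality holds in every moving Lipschitz domain that expands by at most a multiple of $\omega(\tau)$ in time $\tau$;
\item weak solutions of monotone parabolic systems with $p$-growth are unique in every such domain;
\item weak solutions of the parabolic $p$-Laplace equation are unique in every expanding ball whose radius has modulus $\omega$.
\end{enumerate}
For the heat equation, the modulus $\sqrt\tau\log^\beta(1/\tau)$ guarantees uniqueness exactly when $\beta\le1$. As applications we obtain well-posedness in domains carried by a Brownian path and in domains that change topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n,m\ge1$ and $1<p<\infty$. Let $\Omega$ be a bounded, relatively open subset of $\R^n\times[0,T)$, with slices $\Omega_t=\{x:(x,t)\in\Omega\}$. We study the problem
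\begin{equation}\label{problem}
\partial_tu=\dv A(x,t,\nabla u)\ \text{ in }\Omega,\qquad u(t)=0\ \text{ on }\partial\Omega_t,\qquad u(0)=u_0\in L^2(\Omega_0),
\end{equation}
for $\R^m$-valued $u$. Here $A$ is a Carath\'eodory function with
\begin{equation}\label{structure}
|A(x,t,\xi)|\le C|\xi|^{p-1}+f(x,t),\qquad (A(x,t,\xi)-A(x,t,\xi')):(\xi-\xi')\ge0,
\end{equation}
where $f\in L^{p'}(\Omega)$ and $p'=p/(p-1)$. The model case is $\partial_tu=\Delta_pu$, which for $p=2$ is the heat equation. The energy space is
\[
V:=\{u\in L^p(0,T;W^{1,p}(\R^n;\R^m)):\ u(t)\in W^{1,p}_0(\Omega_t;\R^m)\text{ for a.e. }t\}.
\]
A function $u\in V$ is a \emph{weak solution} of \eqref{problem} if, with $F=A(x,t,\nabla u)$,
\begin{equation}\label{weak}
\iint_\Omega(u\cdot\partial_t\phi-F:\nabla\phi)+\int_{\Omega_0}u_0\cdot\phi(0)=0\qquad\text{for all }\phi\in C_c^\infty(\Omega;\R^m).
\end{equation}
Test functions need not vanish at $t=0$. A source term in $V^*$ can be absorbed into $A$. In a cylinder, \eqref{weak} implies the energy identity, and hence uniqueness. The usual proof fails in a moving domain, because mollification in time does not preserve $V$.

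In 1957, Lions \cite{L57} used this formulation for linear systems. He constructed weak solutions in general open sets and proved uniqueness when the lateral boundary is sufficiently smooth. In 1997, Brown, Hu and Lieberman \cite{BHL} obtained unique solvability of linear equations for boundaries that are Lipschitz in $x$ and $\frac12$-H\"older in $t$. Domains that increase, or that shrink at a Lipschitz or H\"older rate, were treated in \cite{GS,S,BG}.

Nonlinear equations were considered by Paronetto \cite{P} and by Calvo, Novaga and Orlandi \cite{CNO}. In 2018, B\"ogelein, Duzaar, Scheven and Singer \cite{BDSS} constructed variational solutions of gradient flows under the sole assumption $|\partial\Omega|=0$. These solutions are defined by a variational inequality in place of \eqref{weak}. They were shown to be unique if the domain is nondecreasing, or if it moves at finite speed. Integration by parts inequalities for slices with uniformly $p$-fat complements, under one-sided restrictions on the speed, are given in \cite[Section 6]{SSSS}.

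These results leave open how much regularity in time is really needed for uniqueness in Lions' problem. To our knowledge, the answer was not known even for the heat equation with $n=1$. We answer this question for Lipschitz slices.

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. Consider the boundary of $\Omega$ relative to $\R^n\times[0,T)$. We call $\Omega$ an \emph{$\omega$-domain} if each boundary point, apart from finitely many with $t>0$, has a neighborhood in which $\Omega=\{x_n>g(x',t)\}$ after a rotation of $x=(x',x_n)$. Here $g:\R^{n-1}\times\R\to\R$ is upper semicontinuous and
\begin{equation}\label{graph}
|g(x',t)-g(y',t)|\le M|x'-y'|,\qquad g(x',s)-g(x',t)\le M\omega(t-s)\quad(s<t),
\end{equation}
where $M$ may depend on the point. Only the expansion of the domain is restricted. It may shrink at any rate, even by jumps.

\begin{theorem}\label{main}
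Let $\Omega$ be an $\omega$-domain, where $\omega$ satisfies the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r^p)}=\infty.
\end{equation}
\begin{enumerate}
\item If $u\in V$, $F\in L^{p'}(\Omega)$ and $u_0\in L^2(\Omega_0)$ satisfy \eqref{weak}, then for a.e.\ $t$,
\begin{equation}\label{energy}
\frac12\int|u(t)|^2+\int_0^t\!\!\int F:\nabla u\le\frac12\int|u_0|^2.
\end{equation}
\item If also $g(x',t)-g(x',s)\le M\omega(t-s)$ in \eqref{graph}, then \eqref{energy} is an equality.
\item If $A$ satisfies \eqref{structure}, any two weak solutions of \eqref{problem}, with initial values $u_0$ and $\tilde u_0$, satisfy $\|u(t)-\tilde u(t)\|_{L^2}\le\|u_0-\tilde u_0\|_{L^2}$ for a.e.\ $t$. In particular, weak solutions are unique.
\end{enumerate}
\end{theorem}

The condition \eqref{osgood} cannot be weakened at all.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which \eqref{osgood} fails. Then there are $T>0$ and a nondecreasing $R:[0,T]\to[1,2]$, with $R(t)-R(s)\le\omega(t-s)$ for $s<t$, such that the following holds. In the $\omega$-domain $\Omega=\{|x|<R(t),\ 0\le t<T\}$, the scalar equation $\partial_tu=\Delta_pu$ has a nonzero weak solution with $u_0=0$. Moreover, $0\le u\le1$ and $u\in C([0,T);L^2(\R^n))$.
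\end{theorem}

Thus the critical H\"older exponent is $1/p$, and the modulus $\tau^{1/p}\log^\beta(1/\tau)$ guarantees uniqueness if and only if $\beta\le1$. The radius in Theorem \ref{sharp} is a Cantor-type function, so all of the expansion occurs during a null set of times. The same happens for the classical Cantor function, for which Theorem \ref{main} gives uniqueness for the heat equation. Graphs of Cantor functions were used in heat potential theory by Taylor and Watson \cite{TW}. Antunovi\'c, Burdzy, Peres and Ruscher \cite{ABPR} used them to show that $\frac12$ is the critical H\"older exponent for isolated zeros of Brownian motion with drift.

As in \cite{L57}, we prove \eqref{energy} by cutting off near the boundary. The error is usually estimated by Hardy's inequality, but this loses a factor $(\omega(r^p)/r)^p$ at scale $r$. We prove instead a boundary Poincar\'e inequality whose constants do not depend on $\omega$ (Proposition \ref{poincare}). If it fails in one box, we find a smaller box in which it fails by a larger margin. The Osgood integral between the two scales is so small that iteration contradicts \eqref{osgood}. The smaller box is found by a stopping time and a sawtooth cut-off, tools that go back to Carleson \cite{C}.

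The energy inequality also gives existence.

\begin{corollary}\label{wellposed}
Let $\Omega$ be as in Theorem \ref{main}. Suppose that $A$ satisfies \eqref{structure} and $A(x,t,\xi):\xi\ge c|\xi|^p-f_1(x,t)$ with $c>0$ and $f_1\in L^1(\Omega)$. Then \eqref{problem} has exactly one weak solution for each $u_0\in L^2(\Omega_0)$.
\end{corollary}

Olshanskii and Reusken \cite{OR} recently proved well-posedness of the heat equation in two and three dimensions across generic changes of topology. Their analysis excludes the creation or vanishing of a hole in the plane and of a void in space. The first part of the next result includes these cases. The second part concerns boundaries that are not $\frac12$-H\"older in time.

\begin{corollary}\label{examples}
The conclusions of Theorem \ref{main} and Corollary \ref{wellposed} hold, with equality in \eqref{energy}, in the following cases:
\begin{enumerate}
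\item $1<p<\infty$ and $\Omega=\{\Phi<0\}$ is bounded, where $\Phi\in C^1(\R^n\times[0,T])$ and $\nabla\Phi\ne0$ on $\{\Phi=0\}$, except at finitely many points with $t>0$;
\item $p\ge2$ and $\Omega_t=O+B_t$, where $O$ is a bounded Lipschitz domain, for almost every Brownian path $B$ in $\R^n$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and $p$. The operators $\nabla$ and $\dv$ act on $x$. Lebesgue measure is denoted by $|E|$ and the maximum norm by $|x|_\infty$. Cubes are closed, with sides parallel to the axes. A cube $P$ has center $x_P$ and side length $l_P$, and $aP$ is its concentric dilate.

\subsection{Sobolev functions}\label{sobolev}

Let $q\in\{1,p\}$, and let $\varphi\ge0$ be supported in a cube $P$, with $\int\varphi=1$. The Poincar\'e and Jensen inequalities give
\begin{equation}\label{PI}
\int_P\Big|w-\int w\varphi\Big|^q\lesssim l_P^{\,q}\,|P|\,\|\varphi\|_\infty\int_P|\nabla w|^q.
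\end{equation}

\begin{lemma}\label{chain}
Suppose that $\partial_tu=\dv F+h$ in an open subset of $\R^{n+1}$, where $u,\nabla u\in L^p_{\rm loc}$, $F\in L^{p'}_{\rm loc}$ and $h\in L^1_{\rm loc}$. If $\Psi\in C^2(\R^m)$ has bounded first and second derivatives, then in the same set
\[
\partial_t\Psi(u)=\dv(D\Psi(u)F)-F:\nabla(D\Psi(u))+D\Psi(u)\cdot h.
\]
\end{lemma}

\begin{proof}
The identity holds for the space-time mollifications of $u,F,h$. These converge locally in the stated spaces, and a.e.\ along a subsequence. Since $D\Psi$ and $D^2\Psi$ are bounded and continuous, every term passes to the limit.
\end{proof}

With the norm $\|\nabla u\|_{L^p}$, the space $V$ is reflexive, and each element of $V^*$ has the form $u\mapsto\iint F:\nabla u$ with $F\in L^{p'}$. Moreover, $C_c^\infty(\Omega\cap\{t>0\})$ is dense in $V$. Indeed, suppose that $F$ annihilates this class, and test with products $a(t)\varphi(x)$, where $\varphi$ runs through a suitable countable family. It follows that $F(t)$ annihilates $W_0^{1,p}(\Omega_t)$ for a.e.\ $t$.

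\subsection{Monotone operators}\label{flow}

Let $O\subset\R^n$ be bounded and open, and let $U_0\in L^2(O)$. The \emph{flow in $O$} starting from $U_0$ is the $L^2$-gradient flow of $\frac1p\int|\nabla U|^p$ on $W_0^{1,p}(O)\cap L^2(O)$; see \cite[Chapter III]{B}. It is continuous in $L^2(O)$ and solves $\partial_tU=\Delta_pU$. For each $\psi\in W_0^{1,p}(O)\cap L^2(O)$ it satisfies
\begin{equation}\label{EVI}
\frac12\|U(t)-\psi\|_{L^2}^2+\frac1p\int_0^t\!\!\int|\nabla U|^p\le\frac12\|U_0-\psi\|_{L^2}^2+\frac tp\int|\nabla\psi|^p.
\end{equation}
If $O\subset O'$ and $0\le U_0\le U_0'\le1$, then $0\le U\le U'\le1$, as one sees by testing with positive parts of differences.

We also use the following theorem \cite[Chapter 3, Lemma 1.1 and Theorem 1.1]{L69}. Let $V$ be a reflexive Banach space, and let $\mathcal L$ be a closed, densely defined linear operator from $V$ to $V^*$ such that $\mathcal L$ and $\mathcal L^*$ are nonnegative. If $\mathcal A:V\to V^*$ is bounded, continuous, monotone and coercive, then $\mathcal L+\mathcal A$ is onto.

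\subsection{Moving graphs and cells}\label{local}

The local part of the proof takes place in the following setting. The function $g$ is upper semicontinuous, with
\[
|g(x',t)-g(y',t)|\le|x'-y'|_\infty,\qquad g(x',s)-g(x',t)\le\omega(t-s)\quad(s<t).
\]
The set $K:=\{x_n\le g(x',t)\}\subset\R^{n+1}$ is closed, and
\begin{equation}\label{cone}
(x,t)\in K\ \text{ and }\ y_n\le x_n-|y'-x'|_\infty\quad\Longrightarrow\quad(y,t)\in K.
\end{equation}
We are given a compactly supported $w:\R^{n+1}\to[0,1]$ with $\nabla w\in L^p$, together with $G\in L^{p'}$ and $h\in L^1$. All three vanish a.e.\ on $K$, and
\begin{equation}\label{eqw}
\partial_tw=\dv G+h\quad\text{in }\R^{n+1}\setminus K.
\end{equation}
We define the finite measure
\[
\sigma:=(|\nabla w|^p+|G|^{p'}+|h|)\,dx\,dt,
\]
and note that $\sigma(K)=0$.

A time $t_1$ is \emph{good} if it is a Lebesgue point of $t\mapsto w(t)\in L^1(\R^n)$, and $w(t_1)$ belongs to $W^{1,p}(\R^n)$ and vanishes a.e.\ on the slice $K_{t_1}$. Almost every time is good. Suppose that $t_1$ is good, $\eta$ is Lipschitz, and $\supp\eta\cap\{t\le t_1\}$ is compact and disjoint from $K$. Then \eqref{eqw} gives
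\begin{equation}\label{identity}
\int w(t_1)\eta(t_1)=\iint_{\{t<t_1\}}(w\,\partial_t\eta-G\cdot\nabla\eta+h\eta).
\end{equation}

A \emph{cell of size $r$} is a triple $(Q,t_0,t_1)$, where $Q$ is a cube of side $r$, the time $t_1$ is good, $t_1-r^p\le t_0\le t_1$, and $Q\times\{t_0\}\subset K$. Its \emph{value} and \emph{energy} are
\[
v:=\frac1{|Q|}\int_Qw(t_1),\qquad e:=r^{-n}\sigma(Q\times(t_0,t_1))+r^{p-n}\int_Q|\nabla w(t_1)|^p.
\]
The setting is invariant under parabolic scaling, which replaces $w,G,h$ by $w$, $r^{p-1}G$, $r^ph$ evaluated at $(rx,r^pt)$, and $\omega(\tau)$ by $\omega(r^p\tau)/r$. This scaling preserves values, energies and the measure $d\rho/\omega(\rho^p)$.

\section{Proof of Theorem \ref{main}}

We assume \eqref{osgood}, and until the final proof we work in the setting of Subsection \ref{local}. The main estimate is the following.

\begin{proposition}\label{poincare}
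There is $N=N(n,p)$ such that every cell satisfies $v\lesssim e^{1/N}$.
\end{proposition}

It will follow by iterating the next lemma. Put $\gamma:=\frac12\min\{1,p-1\}$.

\begin{lemma}\label{step}
There are $N$ and $L_0$, depending only on $n$ and $p$, with the following property. Let $L\ge L_0$ be a power of $2$, and suppose that a cell of size $r$ has value $v\ge1/L$ and energy at most $L^{-N}$. Then there is a cell of size $r'\le r$, with value at least $v-1/L$ and energy at most $(2L)^{-N}$, such that
\begin{equation}\label{increment}
\int_{r'/(2L)^2}^{r/L^2}\frac{d\rho}{\omega(\rho^p)}\lesssim L^{-\gamma}.
\end{equation}
\end{lemma}

We begin the construction of the new cell. After translating and scaling, the given cell is $(Q,0,t_1)$ with $Q=[-\frac12,\frac12]^n$ and $t_1\le1$. Set
\[
\eps:=L^{-N},\qquad r_0:=L^{-2},\qquad\Lambda:=8L^2,\qquad T_*:=1+2\Lambda^p.
\]
Call a quantity \emph{negligible} if it is at most $CL^a\eps^b$, where $C,a,b>0$ depend only on $n$ and $p$, and in particular not on $N$. Only finitely many such bounds occur below. We fix $N$, and then $L_0$, so large that all of them are at most $L^{-2p-2}$. We enlarge $L_0$ further when needed.

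We freeze the data after time $t_1$: for $t>t_1$, redefine $w(t):=w(t_1)$, $g(\cdot,t):=g(\cdot,t_1)$, $G:=0$ and $h:=0$, and change $K$ and $\sigma$ accordingly. The conditions on $g$ persist, and so does \eqref{eqw}, by \eqref{identity}. The new cell will lie before time $t_1$, so it will also be a cell for the original data. By the energy bound and \eqref{PI},
\begin{equation}\label{small}
\sigma(Q\times(0,T_*))\le T_*\eps,\qquad\int_Q|w(t_1)-v|\lesssim\eps^{1/p}.
\end{equation}

The slice $K_{t_1}$ does not meet $\frac12Q$. Otherwise, by \eqref{cone}, $w(t_1)$ would vanish on a subset of $Q$ of measure $\gtrsim1$, and $v$ would be negligible by \eqref{small}. Hence the last contact time
\[
\theta(x):=\max\{t:(x,t)\in K\},\qquad x\in\tfrac12Q,
\]
is well defined and lies in $[0,t_1)$. It has two properties:
\begin{align}
\theta(y)&\ge\theta(x)&&\text{if }y_n\le x_n-|y'-x'|_\infty,\label{monotone}\\
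|x_n-y_n|&\le\omega(\tau)&&\text{if }x'=y'\text{ and }|\theta(x)-\theta(y)|<\tau.\label{inverse}
\end{align}
The first follows from \eqref{cone}. For the second, note that $(y,\theta(x)+\tau)\notin K$, so that $y_n>g(x',\theta(x)+\tau)\ge x_n-\omega(\tau)$, and then exchange $x$ and $y$.

Consider the dyadic cubes $P\subset Q_0:=\frac14Q$ with $l_P\le r_0$, and put
\[
t_P:=\theta(x_P+3l_Pe_n),\qquad t_P^*:=\theta(x_P-3l_Pe_n).
\]
By \eqref{cone} and \eqref{monotone},
\begin{equation}\label{heights}
P\times\{t_P\}\subset K,\qquad t_P\le\theta\le t_P^*\ \text{ on }3P,\qquad t_{P'}\le t_P\ \text{ if }P\subset P'.
\end{equation}
Call $P$ \emph{steep} if $t_P^*-t_P>l_P^p$. For a dyadic number $\delta\le r_0$, let $\mathcal S_\delta$ be the family of maximal steep cubes with side at least $\delta$. Let $\mathcal P_\delta$ be the tiling of $Q_0$ formed by $\mathcal S_\delta$ and the remaining cubes of side $\delta$. The remaining cubes are not steep, and no strict ancestor of a cube in $\mathcal P_\delta$ is steep. Put
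\[
\alpha(\delta):=\frac1{|Q_0|}\sum_{P\in\mathcal S_\delta}|P|.
\]

\begin{lemma}\label{geometry}
If $\alpha(\delta)\le\frac12$ and $\delta\le a\le r_0$, then
\[
\int_a^{r_0}\frac{d\rho}{\omega(\rho^p)}\lesssim\alpha(\delta)+r_0+(\delta/a)^{p-1}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem there is a segment of length $\frac14$ crossing $Q_0$ in the direction $e_n$, and lying in no dyadic hyperplane, on which the cubes of $\mathcal S_\delta$ cut out intervals with lengths $l_i$ satisfying $\sum l_i\le\alpha(\delta)/4\le\frac18$.

Fix $\rho\in[a,r_0]$. Remove the intervals with $l_i\ge\rho$, and let $k(\rho)$ be their number. What remains consists of at most $k(\rho)+1$ intervals $J$, of total length at least $\frac18$. They are tiled by the intervals with $l_i<\rho$, each of which lies in a parent cube that is not steep, and by at most $1/\delta$ intervals lying in cubes of side $\delta$ that are not steep. By \eqref{heights},
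\[
\sum_J\osc_J\theta\le\sum_{l_i<\rho}(2l_i)^p+\delta^{p-1}.
\]
Cover $\theta(J)$ by half-open intervals of length $\rho^p$. Then \eqref{inverse} gives $|J|\le(1+\rho^{-p}\osc_J\theta)\,\omega(\rho^p)$. Summing over $J$, we obtain
\[
\frac1{8\,\omega(\rho^p)}\le1+k(\rho)+\rho^{-p}\sum_{l_i<\rho}(2l_i)^p+\rho^{-p}\delta^{p-1}.
\]
Now integrate over $(a,r_0)$, using $\int_0^\infty k(\rho)\,d\rho=\sum l_i$ and $\int_{l_i}^\infty\rho^{-p}l_i^p\,d\rho=l_i/(p-1)$.
\end{proof}

If $\alpha(\delta)<L^{-\gamma}$ for all $\delta$, then letting $\delta\to0$ and $a\to0$ in Lemma \ref{geometry} contradicts \eqref{osgood}. We fix the largest dyadic $\delta\le r_0$ with $\alpha(\delta)\ge L^{-\gamma}$. If $2\sqrt L\,\delta<r_0$, then Lemma \ref{geometry}, applied with $2\delta$, gives
\begin{equation}\label{upperscales}
\int_{2\sqrt L\delta}^{r_0}\frac{d\rho}{\omega(\rho^p)}\lesssim L^{-\gamma}.
\end{equation}

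Next we show that, for many steep cubes, $w$ is close to $v$ on a much larger cube just after time $t_P$. Note that $4LP\subset\frac12Q$.

\begin{lemma}\label{propagation}
There is $\mathcal G\subset\mathcal S_\delta$ with $\sum_{P\in\mathcal G}|P|\gtrsim L^{-\gamma}$ such that each $P\in\mathcal G$ satisfies
\begin{equation}\label{close}
\iint_{4LP\times(t_P,t_P+l_P^p)}|w-v|\le L^{-2p-2}\,l_P^{n+p}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a cut-off function.} For $P\in\mathcal P_\delta$ and $x\in\frac12Q$, let $d_P(x):=l_P+|x-x_P|_\infty\le1$. We claim that
\begin{equation}\label{sawtooth}
\theta(x)<t_P+(\Lambda d_P(x))^p.
\end{equation}
If $d_P(x)\ge r_0/4$, the right side exceeds $1$. Otherwise $P$ has a strict ancestor $P'$ with $2d_P(x)\le l_{P'}<4d_P(x)$. Then $x\in3P'$ and $P'$ is not steep, so $\theta(x)\le t_{P'}+l_{P'}^p\le t_P+(4d_P(x))^p$. This proves \eqref{sawtooth}.

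On $\frac12Q\times\R$ define the Lipschitz functions
\[
\eta_P:=\min\Big\{1,\Big(\frac{t-t_P}{(\Lambda d_P(x))^p}-1\Big)_+\Big\},\qquad\eta:=\max_{P\in\mathcal P_\delta}\eta_P.
\]
By \eqref{sawtooth}, the support of $\eta$ lies in $\{t>\theta(x)\}$, so it misses $K$. Also $\eta=1$ for $t\ge T_*$. Where $0<\eta_P<1$, we have $\partial_t\eta_P=(\Lambda d_P)^{-p}$ and $|\nabla\eta_P|\le2p/d_P$. Hence $|\nabla\eta|^p\le(2p\Lambda)^p\partial_t\eta$ a.e., and so $\iint|\nabla\eta|^p\lesssim\Lambda^p$.

Let $0\le\zeta(x)\le1$ be a fixed smooth function that is supported in the interior of $\frac12Q$ and equals $1$ on $Q_0$. By Lemma \ref{chain}, outside $K$ we have
\[
\partial_t(w-v)^2=\dv(2(w-v)G)-2G\cdot\nabla w+2(w-v)h.
\]
Testing with $\zeta\eta$ up to time $T_*$, and writing $S:=\sigma(Q\times(0,T_*))$, we get
\[
\iint(w-v)^2\zeta\,\partial_t\eta\lesssim\int_Q|w(t_1)-v|+\Lambda S^{1/p'}+S.
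\]
This is negligible by \eqref{small}. Since $\iint_{Q_0\times\R}\partial_t\eta\le1$, the Cauchy--Schwarz inequality gives a negligible $\eps_1>0$ with
\[
S+\iint_{Q_0\times\R}|w-v|\,\partial_t\eta\le\eps_1.
\]

\emph{Step 2: the family $\mathcal G$.} Let $\mathcal G$ consist of those $P\in\mathcal S_\delta$ for which
\begin{equation}\label{quiet}
\sigma(4LP\times(0,T_*))\le\sqrt{\eps_1}\,|P|,\qquad\iint_{P\times\R}|w-v|\,\partial_t\eta\le\sqrt{\eps_1}\,|P|.
\end{equation}
By the Vitali covering lemma, applied to the cubes $4LP$, the cubes violating the first condition have total volume at most $(12L)^n\sqrt{\eps_1}$. Those violating the second have total volume at most $\sqrt{\eps_1}$. Both amounts are negligible, so $\sum_{\mathcal G}|P|\ge\frac12L^{-\gamma}|Q_0|$.

\emph{Step 3: proof of \eqref{close}.} Fix $P\in\mathcal G$. Write $l:=l_P$ and $I:=(t_P,t_P+2(2\Lambda l)^p)\subset(0,T_*)$. By \eqref{monotone} we have $\theta\le t_P$ on $P^+:=P+4le_n$, so $P^+\times I$ misses $K$. Take a smooth $\varphi\ge0$ supported in $P^+$, with $\int\varphi=1$ and $\varphi+l|\nabla\varphi|\lesssim l^{-n}$, and let $\mu(t):=\int w(t)\varphi$. By \eqref{eqw}, H\"older's inequality and \eqref{quiet},
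\[
\int_I|\mu'|\lesssim\iint_{P^+\times I}\big(l^{-n-1}|G|+l^{-n}|h|\big)\lesssim\Lambda\eps_1^{1/(2p')}+\eps_1^{1/2}.
\]
In the same way, \eqref{PI} gives
\[
\iint_{4LP\times I}|w-\mu(t)|\lesssim L^{n+1}l\iint_{4LP\times I}|\nabla w|\lesssim L^{2n+1}\Lambda^{p-1}\eps_1^{1/(2p)}\,l^{n+p}.
\]
So there is a constant $c_P$ for which $l^{-n-p}\iint_{4LP\times I}|w-c_P|$ is negligible.

It remains to compare $c_P$ with $v$. Let $x\in\frac12P$. Since $t_P\le\theta(x)$ and $d_P(x)\le2l$, the function $\eta(x,\cdot)$ increases from $0$ to $1$ on $I$. Also $d_{P'}(x)\ge l/4$ for every $P'\in\mathcal P_\delta$, so that $\partial_t\eta(x,\cdot)\le l^{-p}$. Therefore
\[
2^{-n}l^n|c_P-v|=\iint_{\frac12P\times I}|c_P-v|\,\partial_t\eta\le l^{-p}\iint_{P\times I}|w-c_P|+\sqrt{\eps_1}\,l^n.
\]
Thus $|c_P-v|$ is negligible, and so is $l^{-n-p}\iint_{4LP\times I}|w-v|$.
\end{proof}

Each steep cube now produces a long row of candidates for the new cell. For $P\in\mathcal G$ and integers $k$ with $L/2\le k\le L$, let
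\[
P_k:=P-kl_Pe_n\subset4LP,\qquad R_{P,k}:=P_k\times(t_P,t_P+l_P^p).
\]
We have $P_k\times\{t_P\}\subset K$ by \eqref{heights} and \eqref{cone}. Since $P$ is steep, $R_{P,k}\subset Q\times(0,t_1)$.

\begin{lemma}\label{overlap}
The overlap of the boxes $R_{P,k}$ is bounded by a constant depending only on $n$.
\end{lemma}

\begin{proof}
Let $(x,t)\in R_{P,k}$. Then $t_P<t<t_P^*$ and $|x'-x_P'|_\infty\le l_P/2$. By \eqref{monotone},
\[
\theta(x',x_{P,n}+4l_P)<t<\theta(x',x_{P,n}-4l_P).
\]
The number $z:=\sup\{y_n\in[-\frac14,\frac14]:\theta(x',y_n)>t\}$ depends only on $(x,t)$, and by monotonicity $|z-x_{P,n}|\le4l_P$. Since $|x_{P,n}-x_n-kl_P|\le l_P/2$, it follows that $Ll_P/4\le z-x_n\le2Ll_P$. This leaves at most four values for $l_P$. For each of them, $x_P$ is within $4l_P$ of $(x',z)$ in the maximum norm, which leaves boundedly many cubes $P$. For each $P$ there are at most two values of $k$.
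\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
By Lemmas \ref{overlap} and \ref{propagation},
\[
\sum_{P,k}\sigma(R_{P,k})\lesssim\sigma(Q\times(0,t_1))\le\eps,\qquad\sum_{P,k}l_P^n\gtrsim L^{1-\gamma}\ge\sqrt L.
\]
So there is a pair $(P,k)$ with $\sigma(R_{P,k})\lesssim L^{-1/2}\eps\,l^n$, where $l:=l_P$. By Chebyshev's inequality and \eqref{close}, there is a good time $t'\in(t_P,t_P+l^p)$ with
\[
l^p\int_{P_k}|\nabla w(t')|^p\le3\sigma(R_{P,k}),\qquad l^{-n}\int_{P_k}|w(t')-v|\le3L^{-2p-2}\le\frac1L.
\]
The cell $(P_k,t_P,t')$ has size $l$, value at least $v-1/L$, and energy $\lesssim L^{-1/2}\eps$. Since $N$ is already fixed, this energy is at most $2^{-N}\eps=(2L)^{-N}$ when $L_0$ is large.

To prove \eqref{increment}, let $\tau:=(l/(2L)^2)^p$. If $\omega(\tau)\le Ll$, then $P\times\{t_P\}\subset K$ implies $P_L\times(t_P,t_P+\tau)\subset K$. As $w=0$ a.e.\ on this set, \eqref{close} gives $v(2L)^{-2p}\le L^{-2p-2}$, which contradicts $v\ge1/L$. Hence $\omega(\tau)>Ll$, and
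\[
\int_{l/(2L)^2}^{2\sqrt L\,l}\frac{d\rho}{\omega(\rho^p)}\le\frac2{\sqrt L}\le2L^{-\gamma}.
\]
If $2\sqrt L\,l\ge r_0$, this is \eqref{increment}. Otherwise we add \eqref{upperscales} and use $l\ge\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poincare}]
Let $L\ge L_0$ be a power of $2$, and suppose that a cell of size $r$ has energy at most $L^{-N}$ and value at least $3/L$. Apply Lemma \ref{step} successively with $L_i:=2^iL$, $i\ge0$. This is possible because the values stay above $3/L-\sum_i1/L_i=1/L$. The ranges of integration in \eqref{increment} are adjacent and exhaust $(0,r/L^2]$. Thus
\[
\int_0^{r/L^2}\frac{d\rho}{\omega(\rho^p)}\lesssim\sum_iL_i^{-\gamma}<\infty,
\]
contrary to \eqref{osgood}. So $e\le L^{-N}$ implies $v<3/L$ for every such $L$. Since always $v\le1$, the claim follows.
\end{proof}

The proposition supplies the cut-off functions that we need.

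\begin{lemma}\label{cutoff}
There are Lipschitz functions $\xi_r:\R^{n+1}\to[0,1]$, $r>0$, each vanishing near $K$, such that $|\nabla\xi_r|\le2/r$ and $\partial_t\xi_r\le2r^{-p}$. As $r\to0$, they converge to $1$ outside $K$, and for every $\lambda>0$,
\[
|\{\xi_r<1\}\cap\{w>\lambda\}|=o(r^p).
\]
\end{lemma}

\begin{proof}
Let $K^r$ be the set of $(x,t)$ for which there is $(y,s)\in K$ with $|x-y|_\infty\le r$ and $t-r^p\le s\le t$. We first show that
\begin{equation}\label{layer}
|K^r\cap\{w>\lambda\}|=o(r^p).
\end{equation}
Tile $\R^n$ by cubes of side $r$. Let $t$ be good, and let $P$ be a tile that meets the slice $K^r_t$. Then there is $(y,s)\in K$ with $y\in3P$ and $t-r^p\le s\le t$. By \eqref{cone}, $(P-4re_n,s,t)$ is a cell, and its cube lies in $9P$. If its value is at most $\lambda/2$, we apply \eqref{PI} in $9P$. Otherwise its energy is $\gtrsim\lambda^N$ by Proposition \ref{poincare}. In both cases,
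\[
|P\cap\{w(t)>\lambda\}|\le C_\lambda\Big(\sigma(9P\times(t-r^p,t))+r^p\int_{9P}|\nabla w(t)|^p\Big).
\]
The set $9P\times[t-r^p,t]$ lies in the $(9\sqrt n\,r+r^p)$-neighborhood $U_r$ of $K$. Summing over $P$ and integrating in $t$, we bound the left side of \eqref{layer} by $C_\lambda'r^p\sigma(U_r)$. Since $K$ is closed, $\sigma(U_r)\to\sigma(K)=0$, and \eqref{layer} follows.

For $0<\kappa\le r^p$, define
\[
\varrho(x,t):=\inf_{(y,s)\in K}\max\Big\{\frac{|x-y|_\infty}r,\ \frac{t-s}{r^p},\ \frac{s-t}\kappa\Big\},\qquad\xi_r:=\min\{1,(2\varrho-1)_+\}.
\]
These functions vanish near $K$, satisfy the derivative bounds, and converge to $1$ outside $K$. As $\kappa\downarrow0$, the sets $\{\xi_r<1\}$ decrease to a subset of $K^r$. We may therefore choose $\kappa=\kappa(r)$ so that $(\{\xi_r<1\}\setminus K^r)\cap\supp w$ has measure at most $r^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
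(1) We first extend $u$ to negative times. Let $U$ be the flow in $\Omega_0$ starting from $u_0$, taken componentwise, and set $u(t):=U(-t)$ for $-1<t<0$. Extend $F$ by the corresponding flux. By \eqref{weak}, we have $\partial_tu=\dv F$ in the open set $\widetilde\Omega:=\Omega\cup(\Omega_0\times(-1,0])$. This set again has the local form \eqref{graph}, with $g(x',\max\{t,0\})$ in place of $g$. We set $F:=0$ outside it.

Let $0\le\Psi\in C_c^\infty(\R^m\setminus\{0\})$, and put $G_\Psi:=D\Psi(u)F$ and $h_\Psi:=-F:\nabla(D\Psi(u))$. We claim that
\begin{equation}\label{renormalized}
\iint\big(\Psi(u)\,\partial_t\phi-G_\Psi\cdot\nabla\phi+h_\Psi\phi\big)\ge0\qquad\text{for }0\le\phi\in C_c^\infty(\R^n\times(-1,T)).
\end{equation}
If $\supp\phi$ misses $\partial\widetilde\Omega$, then equality holds by Lemma \ref{chain}.

Suppose next that $\phi$ is supported in a neighborhood where $\widetilde\Omega=\{x_n>g\}$. Take a smooth $0\le\zeta\le1$ supported in that neighborhood, with $\zeta=1$ on $\supp\phi$, and let
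\[
w:=\zeta\,\frac{|u|^2}{1+|u|^2}.
\]
Dilate the variable $x'$ and replace $\omega$ by $M\omega$. By Lemma \ref{chain}, we are then in the setting of Subsection \ref{local}. There is $\lambda>0$ such that $\Psi(u)$ and $G_\Psi$ vanish on $\supp\phi\cap\{w\le\lambda\}$. Let $E_r:=\{\xi_r<1\}\cap\{w>\lambda\}$. Testing the equation for $\Psi(u)$ with $\phi\xi_r$, we get
\begin{align*}
\iint\xi_r\big(\Psi(u)\,\partial_t\phi-G_\Psi\cdot\nabla\phi+h_\Psi\phi\big)&=\iint\phi\,\big(G_\Psi\cdot\nabla\xi_r-\Psi(u)\,\partial_t\xi_r\big)\\
&\ge-C\|F\|_{L^{p'}}(r^{-p}|E_r|)^{1/p}-Cr^{-p}|E_r|,
\end{align*}
with $C$ independent of $r$. By Lemma \ref{cutoff}, letting $r\to0$ gives \eqref{renormalized}.

A partition of unity now gives \eqref{renormalized} whenever $\phi$ vanishes near the finitely many exceptional points. Cutting $\phi$ off in a box of width $r$ and duration $r^p$ around such a point produces derivative terms of size $O(r^n+r^{n/p})$. So \eqref{renormalized} holds in general.

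Since $\widetilde\Omega$ is bounded, we may take $\phi=\phi(t)$. This gives, for a.e.\ $s<0<t$,
\[
\int\Psi(u(t))+\int_s^t\!\!\int F:\nabla(D\Psi(u))\le\int\Psi(u(s)).
\]
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We apply the last inequality to
\[
\Psi_k(y):=\tfrac12|y|^2\big(\chi(|y|/k)-\chi(k|y|)\big).
\]
These functions increase to $\frac12|y|^2$. Their Hessians are uniformly bounded and converge to the identity for $y\ne0$, while $\nabla u=0$ a.e.\ on $\{u=0\}$. Letting $k\to\infty$ and then $s\uparrow0$, we obtain \eqref{energy}.

(2) Under the two-sided condition, we can reverse time in the local argument. This gives equality in \eqref{renormalized}, and hence in \eqref{energy}.

(3) Apply (1) to $u-\tilde u$ and use the monotonicity of $A$.
\end{proof}

\begin{remark}
For $\omega(\tau)=\tau^{1/p}$, the slices need not be Lipschitz. Let $d(x,t):=\dist(x,\R^n\setminus\Omega_t)$, and suppose that $d(x,t)\le d(x,s)+M(t-s)^{1/p}$ for $s<t$. Suppose also that the slices satisfy the $p$-Hardy inequality with a uniform constant. Let $K$ be the complement of $\widetilde\Omega$ in $\R^n\times(-1,T)$. Then $K^r\subset\{d\le Cr\}$, and so
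\[
r^{-p}|K^r\cap\{|u|>\lambda\}|\le C_\lambda\iint_{\{0<d\le Cr\}}\frac{|u|^p}{d^p}\to0.
\]
This replaces \eqref{layer}, and conclusions (1) and (3) follow as above. We do not know whether \eqref{osgood} suffices for such slices.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

We first construct the radius. Let $\tau_j:=2^{-jp}$ and $\omega_j:=\omega(\tau_{j+1})$. Since $\omega$ is monotone and \eqref{osgood} fails, $\sum_j2^{-j}/\omega_j<\infty$. Let $\kappa\in(0,1)$ be a small constant, to be chosen in terms of $n$ and $p$. Fix $J$ so large that
\[
a:=\omega(\tau_J)\le1,\qquad\sum_{j\ge J}2^{-j}/\omega_j\le\kappa.
\]
For each $j\ge J$, place a mass $\tau_j$ at every point of $(1+\omega_j\mathbb Z)\cap(1,1+a)$, and let $\nu$ be the sum of all these masses. Its atoms $R_1,R_2,\dots$ are dense in $(1,1+a)$. Write $\nu(\{R_i\})=b_i^p$. By subadditivity of the $p$-th root,
\begin{equation}\label{pauses}
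\sum_ib_i\le\sum_{j\ge J}\frac{2^{-j}a}{\omega_j}\le\kappa a,\qquad T_0:=\sum_ib_i^p\le(\kappa a)^p.
\end{equation}
Let $R:[0,T_0]\to[1,1+a]$ be the generalized inverse of the strictly increasing function $\rho\mapsto\nu((1,\rho])$. Put $T:=2T_0$, and let $R:=1+a$ on $[T_0,T]$. Then $R$ is continuous and nondecreasing, and $R(0)=1$. It equals $R_i$ on an open interval $I_i$ of length $b_i^p$. These intervals are disjoint and cover almost all of $(0,T_0)$.

\begin{lemma}
We have $R(t)-R(s)\le\omega(t-s)$ for $s<t$, and $\Omega=\{|x|<R(t)\}$ is an $\omega$-domain.
\end{lemma}

\begin{proof}
If $t-s\ge\tau_J$, then $R(t)-R(s)\le a\le\omega(t-s)$. Otherwise $\tau_{j+1}\le t-s<\tau_j$ for some $j\ge J$. The open interval $(R(s),R(t))$ has $\nu$-measure at most $t-s$, so it contains no point of $1+\omega_j\mathbb Z$. Its length is therefore at most $\omega_j\le\omega(t-s)$.

For the second claim, extend $R$ to $\R$ by constants. After a rotation, the boundary is locally the graph of $g=-(R(t)^2-\min\{|x'|,\frac12\}^2)^{1/2}$, which satisfies \eqref{graph}.
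\end{proof}

We place the initial data outside $\Omega_0$ and show that they pass through the moving boundary. Let $B$ be the open ball of radius $1+a$ about the origin, and let
\[
\zeta(x):=\Big(1-\Big|\frac{2(|x|-1)}a-1\Big|\Big)_+.
\]
This function vanishes outside $\{1<|x|<1+a\}$, and
\[
\|\zeta\|_{L^2}^2\gtrsim a,\qquad\int|\nabla\zeta|^p\lesssim a^{1-p}.
\]
Put $O_i:=B\setminus\{|x|=R_i\}$. Define $u_k\in C([0,T];L^2(B))$ by starting from $\zeta$, running the flow in $O_i$ during $I_i$ for each $i\le k$, and running the flow in $B$ at all other times. By comparison, $0\le u_{k+1}\le u_k\le1$.

\begin{lemma}\label{leak}
For all $k$ and all $t\in(T_0,T]$,
\[
\|u_k(t)-\zeta\|_{L^2}^2+\int_0^t\!\!\int|\nabla u_k|^p\lesssim\kappa a.
\]
\end{lemma}

\begin{proof}
Let $\psi_i:=\zeta\min\{1,||x|-R_i|/b_i\}\in W_0^{1,p}(O_i)$. Then
\[
\|\psi_i-\zeta\|_{L^1}\lesssim b_i,\qquad|I_i|\int|\nabla\psi_i|^p\lesssim|I_i|\,a^{1-p}+b_i.
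\]
Apply \eqref{EVI} with $\psi=\psi_i$ on $I_i$, $i\le k$, and with $\psi=\zeta$ on the complementary intervals. All the functions take values in $[0,1]$. Hence a switch between $\zeta$ and $\psi_i$ changes $\frac12\|u_k-\psi\|_{L^2}^2$ by at most $\|\psi_i-\zeta\|_{L^1}$. Adding the inequalities, we get the bound $C(Ta^{1-p}+\sum_ib_i)$, and \eqref{pauses} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\bar u:=\lim_ku_k$, and let $u$ be equal to $\bar u$ in $\Omega$ and to $0$ elsewhere. By Lemma \ref{leak}, $u_k\rightharpoonup\bar u$ in $L^p(0,T;W_0^{1,p}(B))$. Hence $\bar u(t)\in W_0^{1,p}(O_i)$ for a.e.\ $t\in I_i$. For these $t$, the slice $\Omega_t$ is a component of $O_i$, while $\Omega_t=B$ for $t>T_0$. Thus $u\in V$. For $t>T_0$ we have $\|u(t)-\zeta\|_{L^2}^2\lesssim\kappa a$, so $u\ne0$ if $\kappa$ is small.

Each $u_k$ satisfies \eqref{weak} with $F_k:=|\nabla u_k|^{p-2}\nabla u_k$ and $u_0=\zeta|_{\Omega_0}=0$. Let $0\le\phi\in C_c^\infty(\Omega)$ and $z:=u_k-u_l$. By Lemma \ref{chain},
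\[
\frac12\int(\phi z^2)(t)+\int_0^t\!\!\int\phi\,(F_k-F_l)\cdot\nabla z=\int_0^t\!\!\int\Big(\frac12z^2\partial_t\phi-z\,(F_k-F_l)\cdot\nabla\phi\Big).
\]
The right side tends to $0$ as $k,l\to\infty$, uniformly in $t$, and both terms on the left are nonnegative. By strict monotonicity and the $L^p$ bound, $\nabla u_k\to\nabla u$ in measure on $\Omega$. So $F_k\to|\nabla u|^{p-2}\nabla u$ in $L^1(\Omega)$, and $u$ is a weak solution with $u_0=0$.

The same identity shows that $\phi u\in C([0,T);L^2)$ for every such $\phi$. Since $u$ is bounded and $R$ is continuous, $u\in C([0,T);L^2)$.
\end{proof}

\section{Proofs of Corollaries \ref{wellposed} and \ref{examples}}

\begin{proof}[Proof of Corollary \ref{wellposed}]
Only existence remains to be shown. Regard $\mathcal L_0\phi:=-\partial_t\phi$, with domain $C_c^\infty(\Omega)$, as a densely defined operator from $V$ to $V^*$. It is nonnegative, since $\langle\mathcal L_0\phi,\phi\rangle=\frac12\|\phi(0)\|_{L^2}^2$. Its adjoint $\mathcal L$ is closed. The domain of $\mathcal L$ contains $C_c^\infty(\Omega\cap\{t>0\})$ and is therefore dense. Hence $\mathcal L^*=\overline{\mathcal L_0}$ is nonnegative.

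Let $u$ be in the domain of $\mathcal L$, and write $\langle\mathcal Lu,\phi\rangle=-\iint F:\nabla\phi$ with $F\in L^{p'}$. Then \eqref{weak} holds with $u_0=0$. Letting $t\to T$ in \eqref{energy}, we get $\langle\mathcal Lu,u\rangle\ge0$. So the theorem quoted in Subsection \ref{flow} applies to $\mathcal L$.

Define $\langle\mathcal Au,\phi\rangle:=\iint A(x,t,\nabla u):\nabla\phi$, and choose $\psi_k\in C_c^\infty(\Omega)$ with $\psi_k(0)\to u_0$ in $L^2$. The operator $\mathcal A(\cdot+\psi_k)$ is bounded, continuous, monotone and coercive. So there is $v_k$ with
\[
\mathcal Lv_k+\mathcal A(v_k+\psi_k)=-\partial_t\psi_k.
\]
Then $u_k:=v_k+\psi_k$ is a weak solution with initial value $\psi_k(0)$. By \eqref{energy} and coercivity, $(u_k)$ is bounded in $V$. Applied to differences, \eqref{energy} gives
\[
0\le\langle\mathcal Au_k-\mathcal Au_l,u_k-u_l\rangle\le\tfrac12\|\psi_k(0)-\psi_l(0)\|_{L^2}^2.
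\]
Pass to a subsequence along which $u_k\rightharpoonup u$, $\mathcal Au_k\rightharpoonup\chi$, and $\langle\mathcal Au_k,u_k\rangle$ converges. Letting $l\to\infty$ and then $k\to\infty$ shows that the last limit is $\langle\chi,u\rangle$. By Minty's argument, $\chi=\mathcal Au$. Hence $u$ is a weak solution with initial value $u_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In case (1), the implicit function theorem represents the boundary, away from the exceptional points, by $C^1$ graphs over small boxes. We extend each graph by composing with the nearest point projection onto its box. Thus $\Omega$ is an $\omega$-domain with $\omega(\tau)=\tau$.

In case (2), the boundary is locally the graph of $g(x',t)=g_0(x'-B_t')+B_{t,n}$ with $g_0$ Lipschitz, where $B$ is extended by constants outside $[0,T]$. By L\'evy's theorem on the modulus of continuity, $\Omega$ is almost surely an $\omega$-domain with $\omega(\tau)=(\tau\log(e+1/\tau))^{1/2}$.

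In both cases the bound in time is two-sided, and \eqref{osgood} holds for the stated range of $p$.
\end{proof}

\end{document}
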